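\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}

\title{Simple modules over quantum Schubert cells:\\ Deodhar strata and Bernstein's inequality}
\author{Claude}
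\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The primitive ideals of a quantum Schubert cell $U_q[w]$ fall into strata indexed by the elements $v\le w$ of the Weyl group. We pass from primitive ideals to modules. We show that the category of modules attached to the stratum of $v$ is glued from the module categories of quantum tori, one for each of Deodhar's distinguished subexpressions for $v$. Every simple $U_q[w]$-module is the socle of a unique standard module built from a simple module over one of these tori. We deduce Bernstein's inequality for $U_q[w]$, and show that the least Gelfand--Kirillov dimension of a simple module with a prescribed annihilator in the stratum of $v$ is $\frac12(l(w)-l(v)-\dim\ker(v+w))$. We also prove that holonomic modules have finite length, and compute the Krull dimension of every prime factor. The results hold for all uniparameter quantum nilpotent algebras, and the sharp bound for simple modules extends to the quantum groups $\co_q(G)$.
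\end{abstract}

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with Weyl group $W$, and let $w=s_{i_1}\cdots s_{i_t}$ be a reduced decomposition of an element of $W$. The quantum Schubert cell $U_q[w]$ of De Concini, Kac and Procesi \cite{DKP} is the subalgebra of $U_q^+(\g)$ generated by the corresponding root vectors $E_{\beta_1},\dots,E_{\beta_t}$. This family contains $U_q^+(\g)$ itself and the algebras of quantum matrices. We take $q$ not to be a root of unity.

The primitive ideals of $U_q[w]$ have been classified. The torus-invariant primes $J_v$ are indexed by the elements $v\le w$ \cite{MC}, and each of them determines a Goodearl--Letzter stratum. Bell, Casteels and Launois \cite{BCL}, and independently Yakimov \cite{Y1}, proved that this stratum has dimension $\dim\ker(v+w)$. As explained in \cite{BCL}, primitive ideals are studied here as a substitute for the simple modules, which are much harder to reach. The present paper is about the modules.

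For the enveloping algebra of a complex nilpotent Lie algebra, one gets from primitive ideals to modules through Dixmier's theorem that the primitive factors are Weyl algebras. Bernstein's inequality, the finite length of holonomic modules \cite{Be}, and the values of the Krull and global dimensions then become available. The primitive factors of $U_q[w]$ are often regarded as quantum Weyl algebras \cite{LO}, but they form a large family with no common presentation. Inequalities of Bernstein type are known for quantum tori \cite{MP,Sa,Br}, and for the quantised Weyl algebras and related algebras such as quantum symplectic and Euclidean spaces \cite{Ri,BGMM}. Losev \cite{Lo} treats filtered quantisations with finitely many symplectic leaves, a different setting from ours. Particular families of simple modules over $\co_q(G)$ are constructed in \cite{Ta}, following Soibelman. We know of no earlier result of this kind that covers all modules over a general $U_q[w]$.

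The difficulty is the following. Cauchon's algorithm \cite{Ca} localises $U_q[w]/J_v$ to a quantum torus. This torus detects every prime of the stratum, but many modules vanish under the localisation. We show that finitely many smaller quantum tori account for everything that one torus misses.

Following Deodhar \cite{De}, a \emph{distinguished subexpression} is a sequence $\gamma=(v_0=\id,v_1,\dots,v_t)$ in $W$ such that $v_k\in\{v_{k-1},v_{k-1}s_{i_k}\}$ and $v_k\le v_{k-1}s_{i_k}$ for all $k$. Let $\gamma^+$, $\gamma^0$ and $\gamma^-$ be the sets of indices $k$ at which the length goes up, stays the same and goes down. Let $T_\gamma$ be the quantum torus with generators $y_k^{\pm1}$ $(k\in\gamma^0)$ and relations $y_ky_j=q^{-(\beta_j,\beta_k)}y_jy_k$ for $j<k$. Finally, let $R_v$ be the localisation of $U_q[w]/J_v$ at its non-zero homogeneous normal elements. A simple $U_q[w]$-module whose annihilator lies in the stratum of $v$ is automatically an $R_v$-module.

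\begin{thm}\label{intro1}
\begin{enumerate}
\item The category of $R_v$-modules has a finite filtration by localising subcategories whose successive quotients are the categories $\Mod T_\gamma$, where $\gamma$ runs over the distinguished subexpressions ending at $v$.
\item There are exact, fully faithful functors $G_\gamma:\Mod T_\gamma\to\Mod R_v$, with $G_\gamma(N)\cong\K[E_{\beta_k}\mid k\in\gamma^-]\otimes N$ as a vector space. Every simple $U_q[w]$-module $M$ is the socle of $G_\gamma(N)$ for a unique distinguished subexpression $\gamma$ and a unique simple $T_\gamma$-module $N$. Moreover, $\GK M=\GK N+|\gamma^-|$.
\end{enumerate}
\end{thm}

This is a noncommutative counterpart of Deodhar's decomposition of an open Richardson variety into pieces $(\mathbb C^*)^{|\gamma^0|}\times\mathbb C^{|\gamma^-|}$. It also resembles Block's description \cite{Bl} of the simple modules over the first Weyl algebra. The formula of \cite{BCL} was proved for arbitrary subwords, although only Cauchon diagrams are needed for primitive ideals. That extra generality now has a meaning: it says that all the tori $T_\gamma$ attached to $v$ have centres of the same dimension. This leads to our second theorem. Put
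$$d(v):=\tfrac12\bigl(l(w)-l(v)-\dim\ker(v+w)\bigr).$$

\begin{thm}\label{intro2}
\begin{enumerate}
\item Every non-zero finitely generated $U_q[w]$-module $M$ satisfies $\GK M\ge\frac12\GK(U_q[w]/\ann M)$.
\item If $P$ is a primitive ideal in the stratum of $v$, the least Gelfand--Kirillov dimension of a simple module with annihilator $P$ is $d(v)$.
\item Finitely generated $R_v$-modules of dimension $d(v)$ have finite length. The simple ones correspond bijectively to the pairs $(\gamma,N)$, where $\gamma$ ends at $v$ and $N$ is a simple $T_\gamma$-module of dimension $d(v)-|\gamma^-|$.
\item For $P$ as in {\rm(2)}, the simple algebra $R_v/PR_v$ has Krull dimension $d(v)$. In characteristic zero, its global dimension is also $d(v)$.
\end{enumerate}
\end{thm}

We prove the categorical statements for every quantum nilpotent algebra, and the numerical ones for every uniparameter quantum nilpotent algebra. We also find the Krull dimension of every prime factor (Theorem \ref{krull}) and treat $\co_q(G)$ (Corollary \ref{OqG}). Two things are not done. We do not classify the simple modules of quantum tori. Nor do we give a general criterion, in terms of $N$, for $G_\gamma(N)$ to have non-zero socle over $U_q[w]$.

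The proof adjoins one variable $x$ at a time. This is how Goodearl and Letzter \cite{GLe} study primes in skew polynomial rings, and the method was applied to $U_q[w]$ in \cite{GeY,LY}. We use a normal element constructed by Goodearl and Launois \cite{GLa}. The new point is that inverting it produces an element $u$ which forms a quantum Weyl algebra with $x$, and that the quantum Hamiltonian reduction by $u$ is the algebra attached to another stratum, with one variable fewer. An analogue of Kashiwara's equivalence for $D$-modules then describes the modules that are lost when $u$ is inverted.

We use the following conventions.
\begin{enumerate}
\item[$(i)$] $\K$ is a field, of any characteristic unless stated otherwise, and $q\in\K^*$ is not a root of unity.
\item[$(ii)$] Modules are left modules, and $\Mod R$ is the category of all $R$-modules.
\item[$(iii)$] We write $a\sim b$ when $a\in\K^*b$.
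\item[$(iv)$] A module is \emph{$u$-torsion} if each of its elements is killed by a power of $u$.
\end{enumerate}

\section{Quantum nilpotent algebras and their spectra}

\subsection{Notation}

Let $\hc$ be a $\K$-torus with character group $X$. An element $h\in\hc$ acts on any $X$-graded algebra, multiplying the component of degree $\mu$ by $h(\mu)$. A \emph{quantum nilpotent algebra} is an $X$-graded iterated Ore extension
$$A=\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_t;\sigma_t,\delta_t]$$
in which $x_k$ is homogeneous of some degree $\beta_k$, each $\delta_k$ is locally nilpotent, and $\sigma_k$ is the action of an element $h_k\in\hc$ for which $\lambda_k:=h_k(\beta_k)$ is not a root of unity. (This includes $k=1$, with $\delta_1=0$.) The map $\delta_k$ is then homogeneous of degree $\beta_k$. We write $A_k$ for the subalgebra generated by $x_1,\dots,x_k$. We call $A$ \emph{uniparameter} if $h_k(\beta_j)\in q^{\Z}$ for all $j<k$.

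The algebra $U_q[w]$ is a uniparameter quantum nilpotent algebra \cite{MC}. Here $X$ is the root lattice, $x_k=E_{\beta_k}$, $h_k(\mu)=q^{-(\beta_k,\mu)}$ and $A_k=U_q[s_{i_1}\cdots s_{i_k}]$.

\subsection{Prime and primitive spectra}\label{spectra}

The graded prime ideals of $A$ are called \emph{$\hc$-primes}. They are finite in number and completely prime \cite[II.5.12, II.6.9]{BG}. The \emph{stratum} of an $\hc$-prime $J$ consists of the primes whose largest graded subideal is $J$.

We shall construct a non-zero homogeneous normal element $e_J$ of $A/J$ such that
$$R_J:=(A/J)[e_J^{-1}]$$
is graded simple. (Its existence also follows from \cite{GLa}.) A non-zero homogeneous normal element of $A/J$ is invertible in every graded simple Ore localisation of $A/J$, so $R_J$ does not depend on the choice of $e_J$. The stratum of $J$ consists of the primes $P\supseteq J$ that do not contain $e_J$. We use two known results.

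\begin{enumerate}
\item[(P1)] The centre $Z_J$ of $R_J$ is a Laurent polynomial ring over $\K$. The equality $PR_J=\p R_J$ defines an order-preserving bijection between the stratum of $J$ and the set of primes $\p$ of $Z_J$. The ideal $P$ is primitive if and only if it is locally closed, if and only if $\p$ is maximal \cite[II.2.13, II.3, II.8.4]{BG}.
\item[(P2)] For primes $P\subseteq P'$ of $A$, every saturated chain of primes from $P$ to $P'$ has length $\GK A/P-\GK A/P'$. This combines catenarity \cite{GLa} with Tauvel's height formula \cite{GLL}.
\end{enumerate}

\subsection{Growth of modules}\label{growth}

Giving $x_1,\dots,x_t$ rapidly increasing positive weights defines a filtration of $A$ whose associated graded algebra is a quantum affine space. The theory of Hilbert functions therefore applies to finitely generated $A$-modules \cite{BGV}. Their Gelfand--Kirillov dimension is an integer and is exact. A module of dimension $d$ has growth $O(n^d)$, and in a descending chain of its submodules only finitely many factors have dimension $d$.

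\begin{lem}\label{loc}
Let $S$ be an algebra with a finite-dimensional generating subspace $V\ni1$. Let $u\in V$ be a regular element such that $u^jV\subseteq V^2u^{j-1}$ and $Vu^j\subseteq u^{j-1}V^2$ for all $j\ge1$. Then the powers of $u$ form an Ore set. If $V'=V+\K u^{-1}$ and $M_0$ is a finite-dimensional subspace of an $S[u^{-1}]$-module, then
$$\dim V^nM_0\le\dim V'^{\,n}M_0\le\dim V^{2n}M_0 .$$
In particular, inverting $u$ preserves the dimension of a module without $u$-torsion.
\end{lem}

\begin{proof}
We have $u^{n+1}V^n\subseteq Su$ and $V^nu^{n+1}\subseteq uS$, which gives the Ore conditions. Also $u^jV'\subseteq V^2u^{j-1}$, so $u^nV'^{\,n}\subseteq V^{2n}$, and $u^n$ acts injectively.
\end{proof}

The lemma applies to any regular element that commutes up to non-zero scalars with a finite set of generators.

\begin{defn}
A finitely generated algebra $S$ \emph{satisfies $(B_r)$} if there is $\varepsilon>0$ such that $\liminf_n n^{-r}\dim V^nm\ge\varepsilon$ for every non-zero element $m$ of every $S$-module. Here $V\ni 1$ is a finite-dimensional generating subspace; its choice affects only $\varepsilon$.
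\end{defn}

\subsection{Quantum tori}\label{tori}

Let $R$ be an $X$-graded algebra and let $\Gamma=\{k_1<\dots<k_m\}\subseteq\{1,\dots,t\}$. We set
$$R\langle\Gamma\rangle:=R[y_{k_1}^{\pm1};h_{k_1}]\cdots[y_{k_m}^{\pm1};h_{k_m}],\qquad \deg y_k=\beta_k .$$
Thus $\K\langle\Gamma\rangle$ is a quantum torus.

\begin{lem}\label{simple}
Let $R$ be a graded simple noetherian domain.
\begin{enumerate}
\item $R\langle\Gamma\rangle$ is graded simple.
\item Let $T$ be a graded algebra lying between $R$ and its division ring of fractions, with $R$ as a graded subalgebra. If $g\in T$ is homogeneous and $Rg\subseteq gR+R$, then $g\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $\Gamma=\{k\}$. A graded ideal is stable under $h_k$ and under conjugation by $y_k$. It is therefore stable under the automorphism that fixes $R$ and multiplies $y_k$ by $\lambda_k$. So it is spanned by elements $cy_k^i$ with $c\in R$, and it meets $R$ non-trivially unless it is zero.

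(2) The set $\{c\in R\mid cg\in R\}$ is a non-zero graded two-sided ideal of $R$.
\end{proof}

Suppose now that $A$ is uniparameter. The monomials of $T=\K\langle\Gamma\rangle$ satisfy $y^ay^b=q^{\omega(a,b)}y^by^a$ for an alternating form $\omega$ on $\Z^\Gamma$. Let $2r$ be the rank of $\omega$. Choosing a complement to its radical gives $T=Z(T)\otimes T'$, where $T'$ is a simple quantum torus on $2r$ generators. For every field extension $F$ of $\K$, the Krull and global dimensions of $F\otimes T'$ are equal to $r$ \cite{MP,Br}. The next lemma is a uniform version of a known inequality \cite{MP,Sa}. We use Joseph's argument for Weyl algebras (see \cite{KL}).

\begin{lem}\label{torusB}
The algebra $T$ satisfies $(B_r)$.
\end{lem}

\begin{proof}
It is enough to treat $T'$. Let $V$ be spanned by $1$, the generators and their inverses, and let $0\ne f\in V^n$. Conjugation by a generator has $O(n)$ distinct eigenvalues on $V^n$, and these conjugations together separate the monomials. Applying a polynomial of degree $O(n)$ in each of them isolates one monomial of $f$. Hence $1\in V^{an}fV^{an}$ for a constant $a$. If $m\neq0$, it follows that $f$ does not kill $V^{an}m$. So $V^n$ embeds in $\Hom_\K(V^{an}m,V^{(a+1)n}m)$, and $\dim V^{(a+1)n}m\ge(\dim V^n)^{1/2}$.
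\end{proof}

\section{Stratification of the module category}

In this section $A$ is an arbitrary quantum nilpotent algebra.

\subsection{Notation and main theorem}

Let $I$ be an $\hc$-prime of $A_{k-1}$. The largest $\delta_k$-stable ideal contained in $I$ is
$$I^\circ:=\{c\mid\delta_k^n(c)\in I\text{ for all }n\ge0\}.$$
It is again an $\hc$-prime. Indeed, let $c,c'\notin I^\circ$ be homogeneous, and let $m,n$ be minimal with $\delta_k^m(c),\delta_k^n(c')\notin I$. The $q$-Leibniz rule gives $\delta_k^{m+n}(cc')\sim\delta_k^m(c)\delta_k^n(c')$ modulo $I$, because $\lambda_k$ is not a root of unity. So $cc'\notin I^\circ$.

If $I$ is $\delta_k$-stable, then $IA_k$ is an $\hc$-prime of $A_k$. If $J$ is an $\hc$-prime of $A_k$, then $J\cap A_{k-1}$ is a $\delta_k$-stable $\hc$-prime of $A_{k-1}$.

\begin{defn}
Let $I$ and $J$ be $\hc$-primes of $A_{k-1}$ and $A_k$. The pair $(I,J)$ is a \emph{step}
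\begin{itemize}
\item \emph{of type $0$} if $I$ is $\delta_k$-stable and $J=IA_k$;
\item \emph{of type $+$} if $J\cap A_{k-1}=I$ and $J\ne IA_k$;
\item \emph{of type $-$} if $I$ is not $\delta_k$-stable and $J=I^\circ A_k$.
\end{itemize}
A \emph{path} is a sequence $\gamma=(J_0=0,J_1,\dots,J_t)$ in which each $(J_{k-1},J_k)$ is a step. We write $\gamma^0,\gamma^+,\gamma^-$ for the sets of indices $k$ of each type, and put $T_\gamma:=\K\langle\gamma^0\rangle$.
\end{defn}

Each $\hc$-prime $J$ of $A$ is the end of exactly one path with $\gamma^-=\emptyset$, namely $(J\cap A_k)_k$. We denote the torus of this path by $T_J$.

\begin{thm}\label{main}
Let $J$ be an $\hc$-prime of $A$.
\begin{enumerate}
\item There is a non-zero homogeneous $e_J\in A/J$, with $e_Jx_i\sim x_ie_J$ for all $i$, such that $R_J=(A/J)[e_J^{-1}]$ is graded simple. The torus $T_J$ is obtained from $R_J$ by finitely many Ore localisations at powers of homogeneous elements.
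\item $\Mod R_J$ has a finite filtration by localising subcategories whose successive quotients are the categories $\Mod T_\gamma$, for the paths $\gamma$ ending at $J$.
\item For each such path there is an exact, fully faithful functor $G_\gamma:\Mod T_\gamma\to\Mod R_J$, with $G_\gamma(N)\cong\K[x_k\mid k\in\gamma^-]\otimes N$ as a vector space. If $N$ is simple, the socle of $G_\gamma(N)$, over $R_J$ or over $A$, is simple or zero.
\item Every simple $R_J$-module is the socle of $G_\gamma(N)$ for a unique path $\gamma$ ending at $J$ and a simple $T_\gamma$-module $N$, unique up to isomorphism. The same holds for simple $A$-modules, with $\gamma$ running over all paths.
\end{enumerate}
\end{thm}

\subsection{Two technical lemmas}\label{tech}

Fix $k$, and assume that Theorem \ref{main}(1) holds for $A_{k-1}$; it is trivial for $A_0=\K$. Let $I$ be a $\delta_k$-stable $\hc$-prime of $A_{k-1}$. We drop the index $k$ from $x_k,\sigma_k,\delta_k,\beta_k,\lambda_k$, and put
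$$C:=A_{k-1}/I,\qquad D:=A_k/IA_k=C[x;\sigma,\delta],\qquad p:=e_I,\qquad\sigma(p)=\kappa p .$$
From now on $\delta$ denotes the map induced on $C$, and its extensions to the localisations $R_I$ and $T_I$.

\begin{lem}\label{first}
\begin{enumerate}
\item There is $\eta\in R_I$, homogeneous of degree $\beta$, with $\delta(c)=\eta c-\sigma(c)\eta$ for all $c\in R_I$. Thus $D[p^{-1}]=R_I[y;\sigma]$, where $y:=x-\eta$.
\item Suppose that $\delta\ne0$, and let $s$ be maximal with $\delta^s(p)\ne0$. Then $s\ge1$ and $\eta p=\kappa\lambda^sp\eta$. The element $z:=py^s$ lies in $D$ and commutes with $x_1,\dots,x_k$ up to non-zero scalars. For $m,j\geq 0$,
\begin{equation}\label{powers}
\delta(p^m\eta^j)=\kappa^m(\lambda^{ms}-\lambda^j)\,p^m\eta^{j+1},\qquad\text{and}\qquad p^m\eta^j\in C\iff j\le ms .
\end{equation}
\item In the situation of {\rm(2)}, the element $u:=y^{-1}$ of $R_I[y^{\pm1};\sigma]$ lies in $D[z^{-1}]$, and for $j\ge1$
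\begin{equation}\label{weyl}
u^jx=\lambda^{-j}xu^j+(1-\lambda^{-j})u^{j-1},\qquad ux^j=\lambda^{-j}x^ju+(1-\lambda^{-j})x^{j-1}.
\end{equation}
The algebra $D[z^{-1}]$ is graded simple, and its localisation at $u$ is $R_I[y^{\pm1};\sigma]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Decompose $\delta$ according to the monomial grading of $T_I$. It is a finite sum of $\sigma$-derivations $\delta_g$, where $g$ runs over monomials of degree $\beta$ and $\delta_g(f)\in\K gf$ for each monomial $f$. Write
$$\delta_g(g)=\varepsilon g^2,\qquad\delta_g(f)=\varepsilon'gf,\qquad gf=\rho fg,\qquad\sigma(f)=\nu f.$$
Since $\sigma(g)=\lambda g$, applying $\delta_g$ to $gf=\rho fg$ gives $\lambda\varepsilon'+\varepsilon=\varepsilon\nu\rho^{-1}+\varepsilon'$. Hence $\delta_g(f)=\frac{\varepsilon}{1-\lambda}(gf-\sigma(f)g)$. Summing over $g$ produces $\eta\in T_I$. As $\delta$ preserves $R_I$, Lemma \ref{simple}(2) shows that $\eta\in R_I$.

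(2) We have $\eta\ne0$ and $\delta(\eta^j)=(1-\lambda^j)\eta^{j+1}$, so $\delta$ is not locally nilpotent on $R_I=C[p^{-1}]$. Therefore $\delta(p)\ne0$, that is, $s\ge1$.

The construction of $z$ follows \cite{GLa}. By \cite[Section 2]{Ca}, the powers of $x$ form an Ore set in $D$, and there is an injective algebra homomorphism
$$\theta:C\to D[x^{-1}],\qquad\theta(c)=\sum_{n\ge0}\varepsilon_n\,\delta^n\sigma^{-n}(c)\,x^{-n}\qquad(\varepsilon_0=1,\ \varepsilon_n\in\K^*),$$
such that $x\theta(c)=\theta(\sigma(c))x$ and $D[x^{-1}]$ is generated by $\theta(C)$ and $x^{\pm1}$. Put $z':=\theta(p)x^s$. This is a homogeneous element of $D$, with leading term $px^s$ and constant term $z_0\sim\delta^s(p)$. It commutes up to scalars with the $\theta(x_i)$, and $xz'=\kappa z'x$. So conjugation by $z'$ is a diagonalisable automorphism $\varphi$ of $D[x^{-1}]$.

Let $0\neq a\in D$, and write $\varphi(a)=\sum_{i\ge m}a_ix^i$ with $a_i\in C$ and $a_m\ne0$. The lowest term of $z'a=\varphi(a)z'$ is $\kappa^ma_mz_0x^m$, so $m\ge0$. Thus $\varphi(D)\subseteq D$, with equality because $\varphi$ is diagonalisable. So $z'$ is normal in $D$, and it is therefore a unit of the graded simple localisation $R_I[y^{\pm1};\sigma]$. Such a unit is an element of $R_I$ times a power of $y$. Comparing leading terms gives $z'=py^s=z$.

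Conjugation by $py^s$ rescales $x_1,\dots,x_{k-1}$. It multiplies both $x$ and $y$ by $\kappa^{-1}$, hence also $\eta$. Since $y\eta=\lambda\eta y$, this says that $\eta p=\kappa\lambda^sp\eta$. The first formula in (\ref{powers}) now follows from (1). It shows that $p^m\eta^j\sim\delta^j(p^m)\in C$ for $j\le ms$. For $j>ms$ it shows that no power of $\delta$ kills $p^m\eta^j$, so this element is not in $C$.

(3) We have $x\eta=\lambda\eta x+(1-\lambda)\eta^2$. So $py^{s-1}$ is a linear combination of the elements $p\eta^jx^{s-1-j}$ with $0\le j\le s-1$, and these lie in $D$. Hence $u=z^{-1}py^{s-1}\in D[z^{-1}]$. The first formula in (\ref{weyl}) follows from $x=y+\eta$ and $u\eta=\lambda^{-1}\eta u$. The second follows from the case $j=1$ by induction.

The element $u$ commutes up to scalars with $z^{-1}$ and with the homogeneous elements of $C$. Together with (\ref{weyl}), this shows that Lemma \ref{loc} applies to $u$. As $p=zu^s$, the localisation is $R_I[y^{\pm1};\sigma]$, which is graded simple. So a non-zero graded ideal of $D[z^{-1}]$ contains some $u^j$. By (\ref{weyl}) it contains $u^{j-1}$, and eventually $1$.
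\end{proof}

If $\delta=0$, we take $\eta=0$, $y=x$, $z=px$ and $u=x^{-1}$. Then $D[z^{-1}]=R_I[y^{\pm1};\sigma]$ and $u$ is a unit.

The graded primes of $R_I[y;\sigma]$ are $0$ and $(y)$, by Lemma \ref{simple}(1). So exactly two $\hc$-primes of $A_k$ contract to $I$. The first is $J^0:=IA_k$, for which we take $e_{J^0}=z$. The second, $J^+$, has as its factor algebra the subalgebra of $R_I$ generated by $C$ and $\eta$, and we take $e_{J^+}=p$. Then
\begin{equation}\label{twoprimes}
R_{J^+}=R_I,\qquad R_{J^0}=D[z^{-1}],\qquad R_{J^0}[u^{-1}]=R_I\langle\{k\}\rangle .
\end{equation}
This proves Theorem \ref{main}(1) by induction on $k$.

For the rest of this subsection, assume that $\delta\ne0$. Let $S=R_{J^0}\langle\Gamma\rangle$, where $\Gamma\subseteq\{k+1,\dots,t\}$. The \emph{reduction} of $S$ is the graded algebra
$$\E(S):=\{a\in S\mid ua\in Su\}/Su .$$
It acts on $M^u:=\{m\in M\mid um=0\}$ for every $S$-module $M$. If $M$ is $u$-torsion, then
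\begin{equation}\label{kash}
M=\bigoplus_{i\ge0}x^iM^u ,\qquad\text{and each $x^i$ is injective on $M^u$.}
\end{equation}
Indeed, (\ref{weyl}) shows that $u^ix^i$ acts on $M^u$ as a non-zero scalar and that $u^{i+1}x^iM^u=0$. This gives directness and injectivity. If $u^{i+1}m=0$, then subtracting a multiple of $x^iu^im$ from $m$ gives an element killed by $u^i$. Induction on $i$ completes the argument.

The module $S/Su$ is $u$-torsion by the Ore condition, so $S/Su=\bigoplus_ix^i\E(S)$ is a free right $\E(S)$-module. For an $\E(S)$-module $N$, formula (\ref{weyl}) shows that the kernel of $u$ on
$$(S/Su)\otimes_{\E(S)}N=\bigoplus_{i\ge0}x^i\otimes N$$
is $1\otimes N$. Together with (\ref{kash}), this proves that $M\mapsto M^u$ is an equivalence from the category of $u$-torsion $S$-modules to $\Mod\E(S)$. We call its inverse \emph{induction}. The second lemma identifies $\E(S)$.

\begin{lem}\label{second}
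There is exactly one $\hc$-prime $I^-\ne I$ of $A_{k-1}$ with $(I^-)^\circ=I$. The ideal $I^-/I$ is a minimal prime over $pC$, and $\E(S)\cong R_{I^-}\langle\Gamma\rangle$ as graded algebras.
\end{lem}

\begin{proof}
Put $R=R_{J^0}$ and $\E=\E(R)$. The variables indexed by $\Gamma$ commute with $u$ up to scalars, so $\E(S)=\E\langle\Gamma\rangle$. Thus we may take $\Gamma=\emptyset$. By (\ref{powers}), the elements
$$a:=p\eta^{s-1},\qquad b:=p\eta^s$$
lie in $C$ and satisfy $\delta(a)\sim b$, $\delta(b)=0$, $ab\sim ba$ and $a^s\sim pb^{s-1}$.

\emph{Generators of $\E$.} The algebra $C$ and the elements $z^{\pm1}$ map to $\E$; we denote images by a bar. Since $R=\sum_{i,m}x^iCz^{-m}$ and $R/Ru=\bigoplus_i x^i\E$, we have $\E=\sum_m\bar C\bar z^{-m}$. From $p=zu^s$ we get $a\sim z(\eta u)^{s-1}u$ and $b\sim z(\eta u)^s$. Also $\eta u=xu-1\in R$ is congruent to $-1$ modulo $Ru$. Hence $\bar a=0$ and $\bar b\sim\bar z$. Therefore $\bar b$ is normal in $\bar C$ and invertible in $\E$, and $\E=\bar C[\bar b^{-1}]$.

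\emph{The algebra $\E$ is not zero.} Otherwise $u$ is a unit of the domain $R$, and so is $p=zu^s$. Then $p^{-1}z^m\sim p^{m-1}y^{ms}$ lies in $D$ for some $m\ge1$. As a polynomial in $x$ with left coefficients, $y^n$ has constant term $\sim\eta^n$; this follows by induction from $yc=\sigma(c)x-\sigma(c)\eta$. So $p^{m-1}\eta^{ms}\in C$, which contradicts (\ref{powers}).

We need two facts about $C$.
\begin{enumerate}
\item[(a)] \emph{For homogeneous $c\in C$, there are $n\ge0$ and a homogeneous $c_0\in\ker\delta$ with $b^nc\in c_0+aC$.} Suppose that $\delta^{m+1}(c)=0$ with $m\ge1$, and put $c'=\delta^m(c)$. By (\ref{powers}), both $\delta^m(b^mc)$ and $\delta^m(a^mc')$ are $\sim b^mc'$. So $\delta^m$ kills $b^mc-\varepsilon a^mc'$ for some scalar $\varepsilon$. Now use induction on $m$ and $ab\sim ba$.
\item[(b)] \emph{A non-zero $\delta$-stable graded ideal of $C$ contains a power of $b$.} It contains some $p^m$, since $R_I$ is graded simple, and $\delta^{ms}(p^m)\sim b^m$. This applies in particular to the ideal generated by a non-zero homogeneous element of $\ker\delta$.
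\end{enumerate}

By (a), a non-zero homogeneous element of $\E$ is a unit times $\bar c_0$, with $c_0\in\ker\delta$ non-zero and homogeneous. By (b) it generates $\E$ as an ideal. So $\E$ is graded simple. Let $\qq$ be the kernel of $C\to\E$. Every non-zero graded ideal of $\bar C$ contains a power of $\bar b$, so $\qq$ is an $\hc$-prime. It contains $a$ but no power of $b$. Hence it is non-zero and, by (b), contains no non-zero $\delta$-stable graded ideal. Its preimage $I^-$ in $A_{k-1}$ thus satisfies $(I^-)^\circ=I$, and $\E=R_{I^-}$.

Now let $\qq'$ be any non-zero $\hc$-prime of $C$ that contains no non-zero $\delta$-stable graded ideal. Then $p\in\qq'$, so $a\in\qq'$, because $\qq'$ is completely prime and $a^s\sim pb^{s-1}$. Moreover $\qq'\cap\ker\delta=0$, and in particular $b\notin\qq'$. In the notation of (a), we therefore have $c\in\qq'$ if and only if $c_0=0$. The same holds for $\qq$, so $\qq'=\qq$. Finally, a minimal prime over $pC$ contained in $\qq$ is graded and is a candidate for $\qq'$, so it equals $\qq$.
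\end{proof}

\subsection{Proof of the main theorem}\label{proofmain}

The previous subsection lists all steps ending at an $\hc$-prime of $A_k$. The only step ending at $J^+$ is $(I,J^+)$. The steps ending at $J^0$ are $(I,J^0)$ and, when $\delta\ne0$, the step $(I^-,J^0)$ of type $-$. (When $\delta=0$, every ideal of $C$ is $\delta$-stable.)

To a path $\gamma=(J_0,\dots,J_t=J)$ we attach the algebras
$$S_k:=R_{J_k}\bigl\langle\gamma^0\cap\{k+1,\dots,t\}\bigr\rangle,\qquad\text{so that}\quad S_0=T_\gamma,\quad S_t=R_J .$$
By (\ref{twoprimes}) and Lemma \ref{second}, each step gives a functor $\Mod S_{k-1}\to\Mod S_k$:
\begin{center}
\begin{tabular}{c|c|c}
type of the step & $S_{k-1}$ & functor\\ \hline
$+$ & $S_k$ & identity\\
$0$ & $S_k[u^{-1}]$ & restriction\\
$-$ & $\E(S_k)$ & induction
\end{tabular}
\end{center}
Let $G_\gamma$ be the composite of these functors. Each of them is exact and fully faithful, and sends uniform modules to uniform modules. So does restriction from $R_J$ to $A$. This proves (3).

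We prove (2), and the first assertion of (4), for all algebras $S=R_{J'}\langle\Gamma\rangle$, where $J'$ is an $\hc$-prime of $A_k$ and $\Gamma\subseteq\{k+1,\dots,t\}$. In this setting the tori are $T_\gamma\langle\Gamma\rangle$, for the paths $\gamma$ of $A_k$ ending at $J'$. We use induction on $k$. The case $k=0$ is trivial, and there is nothing to do if $J'$ is of the form $J^+$ or if $u$ is a unit.

Otherwise, the $u$-torsion modules form a localising subcategory of $\Mod S$ which is equivalent to $\Mod\E(S)$, and the quotient category is $\Mod S[u^{-1}]$. Concatenating the filtrations of these two categories proves (2).

A simple $S$-module $M$ is either $u$-torsion or without $u$-torsion. In the first case $M^u$ is simple. Moreover, $M$ embeds in no restricted module, and it embeds in the module induced from $N'$ exactly when $M^u$ embeds in $N'$. In the second case $M[u^{-1}]$ is simple. Moreover, $M$ embeds in no induced module, and it embeds in the restriction of $N'$ exactly when $M[u^{-1}]$ embeds in $N'$. By induction, $M$ embeds in $G_\gamma(N)$ for a unique pair $(\gamma,N)$ with $N$ simple. It is the socle, since $G_\gamma(N)$ is uniform.

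Finally, let $M$ be a simple $A$-module whose annihilator lies in the stratum of $J$. The kernel and image of $e_J$ on $M$ are submodules, so $e_J$ acts bijectively and $M$ is a simple $R_J$-module. Conversely, suppose that $M$ embeds, over $A$, in an $R_{J'}$-module. Then $J'M=0$ and $e_{J'}M\ne0$, so $J'=J$ and the embedding is $R_J$-linear. This proves the second assertion of (4). \qed

\section{Dimension of the modules}

From now on $A$ is uniparameter. For a path $\gamma$, let $2r_\gamma$ be the rank of the alternating form of $T_\gamma$. For an $\hc$-prime $J$, put
$$d(J):=\tfrac12\bigl(\GK A/J-\dim Z_J\bigr),$$
where $\dim Z_J$ is the Krull dimension.

\subsection{Growth along a step}

Let $S=R_{J^0}\langle\Gamma\rangle$ be as in Section \ref{tech}, with $\delta\neq0$. Choose a finite-dimensional graded $\delta$-stable subspace of $C$ that generates $C$. Let $V_0$ be the span of this subspace, of $1,u,z^{-1}$, and of the $y_l^{\pm1}$ with $l\in\Gamma$. Then $V:=V_0+\K x$ generates $S$, and the image of $V_0$ generates $\E(S)$. Lemma \ref{loc} applies to $u$ and $V$. We also have $V_0x\subseteq xV_0+V_0$, and hence
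\begin{equation}\label{straight}
V_0x^i\subseteq\sum_{j\le i}x^jV_0 .
\end{equation}
If $N_0$ is a finite-dimensional subspace of $M^u$, then (\ref{kash}) and (\ref{straight}) give
\begin{equation}\label{ind}
\dim V^nN_0\le(n+1)\dim V_0^nN_0\le\dim V^{2n}N_0 .
\end{equation}
So passing from a non-zero $u$-torsion module $M$ to $M^u$ lowers the dimension by one. Inverting $u$ or $e_J$ in a torsion-free module does not change the dimension. Following the proof of Theorem \ref{main}(4), we obtain
\begin{equation}\label{dimsimple}
\GK M=\GK N+|\gamma^-|
\end{equation}
whenever $N$ is simple and $M$ is a simple submodule of $G_\gamma(N)$, over $R_J$ or over $A$. Repeated use of Lemma \ref{loc} also gives $\GK A/J=\GK R_J=\GK T_J$.

\subsection{Comparison of the tori}

For a graded domain $S$, let $L(S)$ be the group of pairs $(\mu,f)\in X\times\Hom(X,\Z)$ for which there is a homogeneous unit $g\in S$ of degree $\mu$ with
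\begin{equation}\label{comm}
ga=q^{f(\deg a)}ag\qquad\text{for all homogeneous }a\in S.
\end{equation}
By Lemma \ref{simple}(2), $L(R_J)=L(T)$ and $Z_J=Z(T)$ whenever $T$ is obtained from $R_J$ by Ore localisations at homogeneous elements.

\begin{prop}\label{compare}
Let $\gamma$ be a path ending at $J$.
\begin{enumerate}
\item $|\gamma^0|+2|\gamma^-|=\GK A/J$.
\item $L(R_J)$ is a subgroup of finite index in $L(T_\gamma)$, and both have the same rank as $X$.
\item There are graded embeddings $Z_J\to Z(S_k)$, compatible with the functors of Section \ref{proofmain}. The algebra $Z(T_\gamma)$ is obtained from $Z_J$ by adjoining finitely many roots of units.
\item $r_\gamma+|\gamma^-|=d(J)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\GK A_k/J_k=\GK T_{J_k}$, this number increases by $1$ along a step of type $0$ and is unchanged along a step of type $+$. By Lemma \ref{second} and the principal ideal theorem \cite[4.1.11]{MR}, the ideal $I^-/I$ has height one. So $\GK A_{k-1}/I^-=\GK A_{k-1}/I-1$ by (P2), and a step of type $-$ increases the dimension by $2$.

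(2) Let $T=\K\langle\Gamma\rangle$, with form $\omega$, and put $\pi(a)=\sum_k a_k\beta_k$ for $a\in\Z^\Gamma$. The units of $T$ are the non-zero multiples of monomials, so
\begin{equation}\label{L}
L(T)=\{(\pi(a),f)\mid f\circ\pi=\omega(a,\cdot)\}.
\end{equation}
If $a\ne0$, $\pi(a)=0$ and $k$ is maximal with $a_k\ne0$, then $y_ky^a=\lambda_k^{-a_k}y^ay_k$. So $\ker\pi$ meets the radical of $\omega$ trivially. It follows that the map
$$\Q^\Gamma\oplus\Hom(X,\Q)\to(\Q^\Gamma)^*,\qquad(a,f)\mapsto\omega(a,\cdot)-f\circ\pi,$$
is onto, and that $(a,f)\mapsto(\pi(a),f)$ is injective on its kernel. Hence $L(T)$ has the same rank as $X$. Moreover, $\pi$ identifies the radical of $\omega$ with $L(T)\cap(X\times0)$. This applies to $T_\gamma$, and also to $T_J$, for which $L(T_J)=L(R_J)$.

It remains to see that $L(S_k)\subseteq L(S_{k-1})$. A homogeneous unit $g$ of $S_k$ satisfying (\ref{comm}) still satisfies it in $S_k[u^{-1}]$. Since $ug\sim gu$, it also has an image in $\E(S_k)$, and this image is a unit of the same degree that satisfies (\ref{comm}).

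(3) The algebra $Z_J$ is spanned by the units with $f=0$, and we have just described their images. The resulting maps are injective because $Z_J$ is graded simple. The algebras $Z_J=Z(T_J)$ and $Z(T_\gamma)$ are the group algebras of $L(R_J)\cap(X\times0)$ and $L(T_\gamma)\cap(X\times0)$. The first lattice has finite index in the second, by (2).

(4) By (3), we have $2r_\gamma=|\gamma^0|-\dim Z_J$. Now use (1).
\end{proof}

\subsection{Holonomic modules}

\begin{prop}\label{Bd}
For every field extension $F$ of $\K$, the $F$-algebra $F\otimes R_J$ satisfies $(B_{d(J)})$.
\end{prop}

\begin{proof}
Let $S$ be as in (\ref{ind}). Suppose that $S[u^{-1}]$ satisfies $(B_r)$ and that $\E(S)$ satisfies $(B_{r'})$. We claim that $S$ satisfies $(B_{\min(r,r'+1)})$. Let $m$ be a non-zero element of an $S$-module. If $Sm$ has no $u$-torsion, it embeds in its localisation and Lemma \ref{loc} gives the required bound. Otherwise some $V^am$ contains an element $m'\ne0$ with $um'=0$, and (\ref{ind}) gives $\dim V^{2n+a}m\ge(n+1)\dim V_0^nm'$. The shift $a$ does not affect the lower limit, so the resulting constant is independent of $m$. This proves the claim.

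Starting from Lemma \ref{torusB} and using induction on $k$, we find that $R_J$ satisfies $(B_r)$ with $r=\min_\gamma(r_\gamma+|\gamma^-|)=d(J)$. The identities and direct sum decompositions used in this argument persist under extension of scalars, so it applies equally over $F$.
\end{proof}

In particular, non-zero $R_J$-modules have dimension at least $d(J)$. We call a finitely generated $R_J$-module \emph{holonomic} if it is zero or has dimension $d(J)$.

\begin{thm}\label{hol}
Holonomic $R_J$-modules have finite length. The map $(\gamma,N)\mapsto\soc G_\gamma(N)$ is a bijection from the set of pairs in which $\gamma$ ends at $J$ and $N$ is a simple $T_\gamma$-module of dimension $r_\gamma$, to the set of simple holonomic $R_J$-modules, up to isomorphism.
\end{thm}

\begin{proof}
Put $d=d(J)$. We use Bernstein's argument \cite{Be}. Say that a module $M$ over an algebra with generating subspace $V\ni1$ is \emph{$r$-small} if $M=\bigcup_nM_n$ with $VM_n\subseteq M_{n+1}$ and $\dim M_n=O(n^r)$. After reindexing, this does not depend on $V$. Suppose that $M$ is a $d$-small $R_J$-module, with $\dim M_n\le cn^d$ for large $n$. Given a strictly increasing chain of submodules, give each factor the induced filtration. By $(B_d)$, the dimensions of the filtered pieces of each factor, divided by $n^d$, have lower limit at least $\varepsilon$. So the chain has length at most $c/\varepsilon$, and $M$ has finite length.

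A holonomic module is the localisation at $e_J$ of a finitely generated $A$-submodule of dimension $d$. By Section \ref{growth} and Lemma \ref{loc}, it is $d$-small. This proves the first statement.

In the same way, a simple $T_\gamma$-module $N$ of dimension $r_\gamma$ is $r_\gamma$-small, because $T_\gamma$ is a localisation of a quantum affine space. Restriction preserves $r$-smallness. If $N'=\bigcup N'_n$ is an $r$-small $\E(S)$-module, then by (\ref{straight}) the spaces $\sum_{i\le n}x^i\otimes N'_n$ show that the induced module is $(r+1)$-small. By Proposition \ref{compare}(4), $G_\gamma(N)$ is therefore $d$-small. So it has finite length and non-zero socle. The second statement now follows from Theorem \ref{main} and (\ref{dimsimple}).
\end{proof}

\subsection{Bernstein's inequality}

Let $P$ be a prime in the stratum of $J$, corresponding to the prime $\p$ of $Z_J$. By (P1) and (P2),
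\begin{equation}\label{GKP}
\GK A/P=2d(J)+\dim Z_J/\p .
\end{equation}
If $P$ is primitive, we write $S_P:=(A/P)[e_J^{-1}]=R_J/\p R_J$. This is a simple noetherian algebra of Gelfand--Kirillov dimension $2d(J)$.

\begin{thm}\label{bern}
\begin{enumerate}
\item Every non-zero finitely generated $A$-module $M$ satisfies $$\GK(A/\ann M)\le2\GK M.$$
\item Every primitive ideal $P$ in the stratum of $J$ is the annihilator of a simple $A$-module of dimension $d(J)=\frac12\GK A/P$.
\item For every unit $g$ of $S_P$, there is a simple $S_P$-module of dimension $d(J)$ on which $g$ acts locally finitely.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The module $M$ has a finite filtration in which each factor has a prime annihilator, shared by all its non-zero submodules. A product of these primes kills $M$. By exactness of the dimension, we may therefore assume that all non-zero submodules of $M$ have the same prime annihilator $P$. Let $J$ and $\p$ be as above.

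The kernel of $e_J$ on $M$ is a submodule killed by $e_J\notin P$, so it is zero. Thus $M$ embeds in $M':=M[e_J^{-1}]$. If $c\in Z_J\setminus\p$, the kernel of $c$ on $M'$ is a submodule. Its intersection with $M$ is killed by the non-zero element $e_J^nc$ of $A/P$, for large $n$. So this kernel is zero, and $M'$ is torsion-free over $Z_J/\p$.

Let $F$ be the field of fractions of $Z_J/\p$, and let $j$ be its transcendence degree. Let $V\ni1$ be a finite-dimensional generating subspace of $R_J$ that contains $j$ elements of $Z_J$ which are algebraically independent modulo $\p$. Take $0\ne m\in M$, and apply Proposition \ref{Bd} to $F\otimes_{Z_J/\p}M'$. For some $\varepsilon>0$ and all large $n$, the space $V^nm$ contains at least $\varepsilon n^{d(J)}$ vectors that are independent over $F$. Multiplying them by the monomials of degree at most $n$ in the chosen central elements gives
$$\dim V^{2n}m\ge\varepsilon n^{d(J)}\binom{n+j}{j}.$$
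Hence $\GK M=\GK M'\ge d(J)+j\ge\frac12\GK A/P$, by (\ref{GKP}).

(3) Now $F=Z_J/\p$ is a finite extension of $\K$, and $T_J/\p T_J=F\otimes T'$, where $T'$ is a simple quantum torus on $2d$ generators, $d=d(J)$. The image of $g$ in this algebra is an $F$-multiple of a monomial $y^a$. Choose a saturated isotropic sublattice $\Lambda\subseteq\Z^{2d}$ of rank $d$ containing $a$. The monomials with exponents in $\Lambda$ span a commutative Laurent polynomial algebra over $F$. Induce a one-dimensional module of this subalgebra to $F\otimes T'$. The result has an $F$-basis of $g$-eigenvectors indexed by $\Z^{2d}/\Lambda$, and it is $d$-small. So it has finite length over $R_J$, and any simple submodule has the required properties.

(2) Take $g=e_J$ in (3). Since $e_J$ acts locally finitely and invertibly, every $A$-submodule is stable under $e_J^{-1}$. So the module is simple over $A$. Its annihilator is $P$, because $S_P$ is simple.
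\end{proof}

\subsection{Krull and global dimensions}

\begin{thm}\label{krull}
\begin{enumerate}
\item If $P$ is a primitive ideal in the stratum of $J$, then $\Kdim S_P=d(J)$. If $\K$ has characteristic zero, the global dimension of $S_P$ is also $d(J)$.
\item For every prime ideal $P$ of $A$,
$$\Kdim A/P=\GK A/P-\tfrac12\min\{\GK A/P'\mid P'\supseteq P\text{ is a maximal ideal}\}.$$
\end{enumerate}
\end{thm}

\begin{proof}
We first recall a standard estimate. Suppose that every non-zero $A/P$-module has dimension at least $a$. Then $\Kdim M\le\GK M-a$ for every non-zero finitely generated $A/P$-module $M$. This follows by induction on $\GK M$, since almost all factors in a descending chain of submodules have smaller dimension. The same argument works for $S_P$-modules: intersect the chain with a finitely generated $A$-submodule that generates $M$, and use Lemma \ref{loc}.

(1) Write $d=d(J)$ and $S_P=R_J/\m R_J$, with $\m$ a maximal ideal of $Z_J$. The estimate gives $\Kdim S_P\le 2d-d=d$. The iterated localisation $T_J/\m T_J$ of $S_P$ has Krull and global dimension $d$, by Section \ref{tori}. So both dimensions of $S_P$ are at least $d$.

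Assume that $\K$ has characteristic zero. We show by induction on $k$ that, for every path $\gamma$ ending at $J$, the algebra $\bar S_k:=S_k/\m S_k$ has global dimension at most
$$n:=d-|\gamma^-\cap\{k+1,\dots,t\}|.$$
By Proposition \ref{compare}(3), the algebra $Z(T_\gamma)/\m Z(T_\gamma)$ is a finite product of fields. So $\bar S_0$ has global dimension $r_\gamma=d-|\gamma^-|$.

For the inductive step, write $S=S_k$. We may assume that $J_k=J^0$ and $\delta\ne0$ in the notation of Section \ref{tech}, as otherwise $S_k=S_{k-1}$ and $k\notin\gamma^-$. Both $S[u^{-1}]$ and $\E(S)$ occur as the algebra $S_{k-1}$ of a path that agrees with $\gamma$ from $J_k$ onwards. So $\bar S[u^{-1}]$ has global dimension at most $n$, and $\bar\E:=\E(S)/\m\E(S)$ has global dimension at most $n-1$.

Every non-zero homogeneous element of $Z_J$ is a unit, so the graded $Z_J$-module $S/Su$ is free. Hence right multiplication by $u$ stays injective on $\bar S$. The bimodule $\bar S/\bar Su=\bigoplus_i x^i\bar\E$ thus has projective dimension at most one over $\bar S$, and it is free over $\bar\E$. Every $u$-torsion $\bar S$-module is induced from $\bar\E$, so it has flat dimension at most $n$. The same bound holds for every $\bar S[u^{-1}]$-module. For an arbitrary $\bar S$-module $M$, the kernel and cokernel of $M\to M[u^{-1}]$ are $u$-torsion. The long exact sequences for Tor then show that $M$ has flat dimension at most $n$. As $\bar S$ is noetherian, this completes the induction. The case $k=t$ gives (1).

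(2) Let $P'$ attain the minimum, and put $a=\frac12\GK A/P'$. Every non-zero $A/P$-module has a simple subquotient, whose annihilator lies in a maximal ideal. By Theorem \ref{bern}(1), the module has dimension at least $a$. The estimate therefore gives $\Kdim A/P\le\GK A/P-a$.

The algebra $A/P'$ is simple, so it equals $S_{P'}$ and has Krull dimension $a$. By (P2), there is a chain of primes of length $\GK A/P-2a$ from $P$ to $P'$. The Krull dimension of the factor algebra drops at each link \cite[6.3.11]{MR}, which gives the opposite inequality.
\end{proof}

\section{Modules over $U_q[w]$ and $\co_q(G)$}

\subsection{Paths and distinguished subexpressions}

Let $A=U_q[w]$. For $\Delta\subseteq\{1,\dots,t\}$, let $\Delta^c$ be its complement, and let $w^\Delta$ be the ordered product of the $s_{i_k}$ with $k\in\Delta$. Cauchon \cite{Ca} attaches a diagram $\Delta$ to each $\hc$-prime $J$, in such a way that the graded algebra $\K\langle\Delta^c\rangle$ is an Ore localisation of $A/J$ at homogeneous elements. M\'eriaux and Cauchon \cite{MC} proved that $J\mapsto v(J):=w^\Delta$ is a bijection onto $\{v\le w\}$, and that $l(v(J))=|\Delta|$. This is the labelling used in \cite{BCL} and in the introduction. In particular,
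\begin{equation}\label{length}
\GK A/J=l(w)-l(v(J)).
\end{equation}

Identify $\Hom(X,\Q)$ with $X_\Q=\Q\otimes X$ by the invariant form. For an \emph{arbitrary} subset $\Delta$, the computation of \cite[Section 3]{BCL} says that
\begin{equation}\label{bcl}
\Q\otimes L(\K\langle\Delta^c\rangle)=\bigl\{\bigl((w^\Delta-w)\mu,\ (w^\Delta+w)\mu\bigr)\mid\mu\in X_\Q\bigr\}.
\end{equation}
We recall the argument. Put $\mu_0=w^\Delta\mu$. Let $\mu_k=\mu_{k-1}$ if $k\in\Delta$, and let $\mu_k=s_{\beta_k}\mu_{k-1}=\mu_{k-1}-a_k\beta_k$ if $k\in\Delta^c$. Then $\mu_t=w\mu$ and $\pi(a)=\mu_0-\mu_t$. For $l\in\Delta^c$ we have $(\mu_{l-1}+\mu_l,\beta_l)=0$, and so
$$(\mu_0+\mu_t,\beta_l)=\sum_{k<l}a_k(\beta_k,\beta_l)-\sum_{k>l}a_k(\beta_k,\beta_l).$$
The right side is the value of $\omega(a,\cdot)$ on the $l$-th basis vector. By (\ref{L}), the right side of (\ref{bcl}) is contained in the left side, and their dimensions agree.

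The space (\ref{bcl}) determines $w^\Delta$. Its intersection with $X_\Q\times0$ has dimension $\dim\ker(w^\Delta+w)$. Hence $d(J)=d(v(J))$.

\begin{prop}\label{deodhar}
The map $(J_k)_k\mapsto(v(J_k))_k$ is a bijection from the set of paths to the set of distinguished subexpressions. It preserves the sets $\gamma^+$, $\gamma^0$ and $\gamma^-$.
\end{prop}

\begin{proof}
Let $\gamma$ be a path ending at $J$, and let $\Delta$ be the Cauchon diagram of $J$. Then $L(\K\langle\Delta^c\rangle)=L(R_J)$, and this group has finite index in $L(T_\gamma)$ by Proposition \ref{compare}. So (\ref{bcl}) gives $v(J)=w^{\gamma^+\cup\gamma^-}$. Apply this to each $A_k$, and write $v_k=v(J_k)$. We find that $v_k=v_{k-1}$ for a step of type $0$, and that $v_k=v_{k-1}s_{i_k}$ for the other steps. By (\ref{length}) and Proposition \ref{compare}(1), the length goes up along a step of type $+$ and down along a step of type $-$.

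If an $\hc$-prime $I$ of $A_{k-1}$ is $\delta_k$-stable, exactly two steps start at $I$, of types $0$ and $+$. In this case $v(I)s_{i_k}>v(I)$. Otherwise exactly one step starts at $I$, of type $-$, and $v(I)s_{i_k}<v(I)$. These are the rules that generate the distinguished subexpressions.
\end{proof}

Theorem \ref{intro1} now follows from Theorem \ref{main} and (\ref{dimsimple}). Theorem \ref{intro2} follows from Theorems \ref{hol}, \ref{bern} and \ref{krull}.

\subsection{An example}

Let $\K$ be algebraically closed, let $\g$ be of type $B_2$, and take $w=s_1s_2s_1s_2=-\id$. Then $A=U_q^+(\g)$. For $v=\id$ we have $\dim\ker(v+w)=2$, so $d(v)=1$. Three distinguished subexpressions end at $\id$, with types
$$(0,0,0,0),\qquad(+,0,-,0),\qquad(0,+,0,-).$$
The first gives a quantum torus on four generators whose centre has dimension two. Since $(\beta_2,\beta_4)=(\beta_1,\beta_3)=0$, the other two give the commutative tori $\K[y_2^{\pm1},y_4^{\pm1}]$ and $\K[y_1^{\pm1},y_3^{\pm1}]$.

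Let $P$ be a primitive ideal in the stratum of $\id$. The domain $S_P$ has Gelfand--Kirillov dimension two, so all its simple modules are holonomic. By Theorem \ref{hol}, they are parametrised by the simple modules of a simple quantum torus on two generators, together with two finite non-empty sets. These sets consist of the characters of the two commutative tori that extend the central character of $P$. The corresponding modules are exactly the simple $S_P$-modules that vanish on passing to $T_J$.

\subsection{Quantised coordinate rings}

Let $G$ be a simply connected simple group. We use the following two results.

First, let $P$ be a primitive ideal of $\co_q(G)$. By Joseph's classification \cite{Jo} (see \cite{Y2} for arbitrary $\K$ and $q$), there is a product $e$ of quantum minors which, modulo $P$, is regular and commutes up to non-zero scalars with a finite set of generators. The algebra $(\co_q(G)/P)[e^{-1}]$ is a simple factor of the quantised coordinate ring of a double Bruhat cell.

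Second, by Goodearl and Yakimov \cite{GY}, each such coordinate ring has the form $B[g_1^{\pm1};\tau_1]\cdots[g_r^{\pm1};\tau_r]$. Here $B$ is obtained from a graded factor of a uniparameter quantum nilpotent algebra by inverting finitely many homogeneous normal elements. The $g_i$ commute with each other, and each $\tau_i$ acts on $B$ through a character of the grading group with values in $q^\Z$.

\begin{cor}\label{OqG}
For every primitive ideal $P$ of $\co_q(G)$, the least Gelfand--Kirillov dimension of a simple module with annihilator $P$ is $\frac12\GK(\co_q(G)/P)$.
\end{cor}

\begin{proof}
Adjoin $g_1,\dots,g_r$ as polynomial variables to the quantum nilpotent algebra above, and let their degrees be new basis vectors of the grading group. This gives a uniparameter quantum nilpotent algebra $A$. The simple algebra $S:=(\co_q(G)/P)[e^{-1}]$ is the localisation of a prime factor $A/P'$ at finitely many normal elements. So $P'$ is locally closed, and hence primitive. Both $S$ and $S_{P'}$ are simple localisations of $A/P'$ at normal elements, so they coincide.

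By Lemma \ref{loc}, we have $\GK S=\GK\co_q(G)/P$, and an $S$-module has the same dimension over $S$ as over $\co_q(G)$. The element $e$ acts bijectively on a simple module with annihilator $P$. Such a module is therefore an $S$-module, and Proposition \ref{Bd} gives the lower bound. Conversely, apply Theorem \ref{bern}(3) with $g=e$. As in the proof of Theorem \ref{bern}(2), the resulting module is simple over $\co_q(G)$ and has annihilator $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} J. Bell, K. Casteels and S. Launois, Primitive ideals in quantum Schubert cells: dimension of the strata, Forum Math. 26 (2014), 703--721.

\bibitem{BGMM} S. Bera, A. Gupta, S. Mandal and S. Mukherjee, Bernstein-type inequalities for quantum algebras, arXiv:2501.11399.

\bibitem{Be} I. N. Bernstein, The analytic continuation of generalized functions with respect to a parameter, Funct. Anal. Appl. 6 (1972), 273--285.

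\bibitem{Bl} R. E. Block, The irreducible representations of the Lie algebra $\mathfrak{sl}(2)$ and of the Weyl algebra, Adv. Math. 39 (1981), 69--110.

\bibitem{Br} C. J. B. Brookes, Crossed products and finitely presented groups, J. Group Theory 3 (2000), 433--444.

\bibitem{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem{BGV} J. L. Bueso, J. G\'omez-Torrecillas and A. Verschoren, \emph{Algorithmic Methods in Non-Commutative Algebra}, Kluwer, 2003.

\bibitem{Ca} G. Cauchon, Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques, J. Algebra 260 (2003), 476--518.

\bibitem{DKP} C. De Concini, V. G. Kac and C. Procesi, Some quantum analogues of solvable Lie groups, in \emph{Geometry and Analysis (Bombay, 1992)}, Tata Inst. Fund. Res., 1995, 41--65.

\bibitem{De} V. V. Deodhar, On some geometric aspects of Bruhat orderings I, Invent. Math. 79 (1985), 499--511.

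\bibitem{GeY} J. Geiger and M. Yakimov, Quantum Schubert cells via representation theory and ring theory, Michigan Math. J. 63 (2014), 125--157.

\bibitem{GLa} K. R. Goodearl and S. Launois, Catenarity in quantum nilpotent algebras, Proc. Amer. Math. Soc. Ser. B 7 (2020), 202--214.

\bibitem{GLL} K. R. Goodearl, S. Launois and T. H. Lenagan, Tauvel's height formula for quantum nilpotent algebras, arXiv:1805.06590.

\bibitem{GLe} K. R. Goodearl and E. S. Letzter, Prime ideals in skew and $q$-skew polynomial rings, Mem. Amer. Math. Soc. 109 (1994), no. 521.

\bibitem{GY} K. R. Goodearl and M. T. Yakimov, The Berenstein--Zelevinsky quantum cluster algebra conjecture, J. Eur. Math. Soc. 22 (2020), 2453--2509.

\bibitem{Jo} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

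\bibitem{LO} S. Launois and I. Oppong, Is $A_1$ of type $B_2$?, arXiv:2411.15946.

\bibitem{LY} T. H. Lenagan and M. T. Yakimov, Prime factors of quantum Schubert cell algebras and clusters for quantum Richardson varieties, J. Reine Angew. Math. 750 (2019), 123--156.

\bibitem{Lo} I. Losev, Bernstein inequality and holonomic modules (with an appendix by P. Etingof and I. Losev), Adv. Math. 308 (2017), 941--963.

\bibitem{MP} J. C. McConnell and J. J. Pettit, Crossed products and multiplicative analogues of Weyl algebras, J. London Math. Soc. (2) 38 (1988), 47--55.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem{MC} A. M\'eriaux and G. Cauchon, Admissible diagrams in $U_q^w(\g)$ and combinatoric properties of Weyl groups, Represent. Theory 14 (2010), 645--687.

\bibitem{Ri} L. Rigal, In\'egalit\'e de Bernstein et \'equations fonctionnelles pour certaines alg\`ebres de Weyl quantiques, Bull. Sci. Math. 121 (1997), 477--505.

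\bibitem{Sa} C. Sabbah, Syst\`emes holonomes d'\'equations aux $q$-diff\'erences, in \emph{$D$-modules and Microlocal Geometry (Lisbon, 1990)}, de Gruyter, 1993, 125--147.

\bibitem{Ta} T. Tanisaki, Modules over quantized coordinate algebras and PBW-bases, arXiv:1409.7973.

\bibitem{Y1} M. Yakimov, Strata of prime ideals of De Concini--Kac--Procesi algebras and Poisson geometry, arXiv:1103.3451.

\bibitem{Y2} M. Yakimov, On the spectra of quantum groups, Mem. Amer. Math. Soc. 229 (2014), no. 1078.

\end{thebibliography}

\end{document}
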